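\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,latexsym,mathtools,enumerate}
\usepackage[letterpaper,margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}

\title{Positivity in $q-1$ for Skew-Symmetrizable Quantum Cluster Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

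\begin{abstract}
We consider quantum cluster algebras with an arbitrary skew-symmetrizable exchange matrix. We prove that every Laurent coefficient of a quantum cluster variable, in any seed, is a polynomial in $q-2+q^{-1}$ with non-negative integer coefficients, multiplied by $1$ or by $q^{1/2}+q^{-1/2}$. In particular, up to a power of $q^{1/2}$, it is a polynomial in $q-1$ with non-negative integer coefficients. The same holds for all quantum theta functions, although their coefficients with respect to the powers of $q$ can be negative. No realization of the exchange matrix by a tensor algebra with potential is required. The proof rests on an inequality between intersection Betti numbers of moduli spaces of representations of complete bipartite quivers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quivers with potentials \cite{DWZ} express the Laurent coefficients of a skew-symmetric cluster algebra through varieties of subrepresentations. Potentials on more general tensor algebras were introduced in order to reach skew-symmetrizable matrices; see \cite{BL,Dem,GL,LZ}. These theories apply only when the matrix has a non-degenerate realization, a condition which can fail \cite{Dem,GL} and which is analyzed in \cite{Fei}. The classical coefficients are nevertheless always non-negative \cite{LS,GHKK}. The quantum coefficients \cite{BZ} are conjectured to lie in $\ZZ_{\geq0}[q^{\pm1/2}]$. For skew-symmetric matrices this was proved by Davison \cite{Dav}, and extended to all quantum theta functions by Davison and Mandel \cite{DMa}. Tang \cite{Tang} treats skew-symmetrizable matrices of rank three, using a result on mutation-acyclic matrices announced there. The theorem of Davison and Mandel is false for skew-symmetrizable matrices, since $q-1+q^{-1}$ occurs as a coefficient already in rank two \cite{LLRZ,CFM,Nak1}.

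In this paper we prove an integral positivity theorem which holds for every skew-symmetrizable matrix. Each non-zero Laurent coefficient of a quantum cluster monomial, or of a quantum theta function, has the form
\begin{equation}\label{eq:main}
(q^{1/2}+q^{-1/2})^{\epsilon}\sum_{j\geq0}n_j\,(q-2+q^{-1})^{j},\qquad \epsilon\in\{0,1\},\quad n_j\in\ZZ_{\geq0},\quad n_0>0 .
\end{equation}
Hence, up to a power of $q^{1/2}$, it is the number of points over $\mathbb{F}_q$ of a disjoint union of split tori, even when no species is available to supply a variety. Property \eqref{eq:main} is weaker than membership in $\ZZ_{\geq0}[q^{\pm1/2}]$. For theta functions the stronger property fails; for cluster variables it is the conjecture mentioned above, and we do not settle it. The reduction to a product of two walls follows the strategy of \cite{GHKK,DMa}, organized along attractor flows as in \cite{KS,AB}. Splitting a wall into several copies, so as to obtain a bipartite quiver, is an idea used in \cite{RW,Nak1}. The new ingredients are Lemma \ref{lem:criterion} and Propositions \ref{prop:betti} and \ref{prop:double}.

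The paper is arranged as follows. In Section \ref{sec:poly} we introduce a semiring $\cP$ of Laurent polynomials, and a criterion for membership in it in terms of partial sums. In Section \ref{sec:tori} we define two kinds of elementary automorphisms of a quantum torus. In Section \ref{sec:quivers} we recall the Donaldson--Thomas theory of complete bipartite quivers, and we compare the Betti numbers attached to two dimension vectors. In Section \ref{sec:double} we deduce that the invariants of a doubled dimension dominate the negative terms coming from double covers. In Section \ref{sec:order} we use this to show that any product of elementary factors in a plane can be reordered into another such product. In Section \ref{sec:scat} we apply the result to the quantum cluster scattering diagram. The main results, Theorems \ref{thm:theta} and \ref{thm:cluster}, are proved in Section \ref{sec:pos}.

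\section{Laurent polynomials}\label{sec:poly}

Throughout the paper we write
\[
v=q^{1/2},\qquad \{k\}=v^{k}-v^{-k},\qquad z=\{1\}^2=q-2+q^{-1}.
\]
A rational function $f(v)$ is \emph{symmetric} if $f(v^{-1})=f(v)$, and \emph{antisymmetric} if $f(v^{-1})=-f(v)$.

\begin{definition}
We denote by $\cP$ the set consisting of $0$ and of all $F\in\QQ_{\geq0}[v,v^{-1},z]$ with $F(1)>0$.
\end{definition}

The set $\cP$ is closed under sums, products and positive rational multiples. Since $\{k\}^2=z(\{k\}/\{1\})^2$, it is also closed under the substitutions $v\mapsto v^k$, $k\geq1$.

\begin{lemma}\label{lem:sym}
A symmetric Laurent polynomial $F$ can be written uniquely as $A(z)+(v+v^{-1})A'(z)$. If $F$ has integer coefficients, so do the polynomials $A$ and $A'$. If $F\in\cP$, their coefficients are non-negative.
\end{lemma}

\begin{proof}
The first two assertions follow by induction on the degree. Put $T_a=v^a+v^{-a}$. A symmetric element of $\cP$ equals its symmetrization, so it is a non-negative combination of the $T_az^j$. It therefore suffices to treat $T_a$ for $a\geq0$. The cases $a=0,1$ are clear. Moreover $T_{a+2}=T_a+z\{a+1\}/\{1\}$, and $\{a+1\}/\{1\}$ is a non-negative combination of $T_0,\dots,T_a$. The lemma follows by induction.
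\end{proof}

\begin{lemma}\label{lem:cyc}
Let $a_1,\dots,a_k,b_1,\dots,b_k$ be positive integers. If $\prod_i\{a_i\}/\{b_i\}$ is a Laurent polynomial, then it lies in $\cP$.
\end{lemma}

\begin{proof}
Up to a power of $v$, the quotient is a product of cyclotomic polynomials $\Phi_l(q)$ with $l\geq2$. We have $\Phi_2(q)=1+q\in\cP$. For $l\geq3$, up to a power of $q$, $\Phi_l(q)$ is a product of factors $q-2\cos\phi+q^{-1}=z+2(1-\cos\phi)$ with $\cos\phi<1$. This product is a polynomial in $z$ with positive integer coefficients.
\end{proof}

From now on, rational functions are expanded as series in $\QQ((v^{-1}))$.

\begin{definition}
We write $f\preceq f'$ if all the coefficients of the series $(f'-f)/\{1\}$ are non-negative.
\end{definition}

\begin{rem}\label{rem:order}
Since $1/\{1\}=v^{-1}(1+q^{-1}+q^{-2}+\cdots)$, the following rules hold.
\begin{enumerate}[(i)]
\item The relation $\preceq$ is a partial order. It is compatible with sums and with multiplication by series having non-negative coefficients.
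\item If $f$ has non-negative coefficients and $j\in\ZZ_{\geq0}$, then $0\preceq q^{-j}f\preceq f$.
\item For series in $q^{-1}$, we have $f\preceq f'$ if and only if every partial sum of the coefficients of $f$, taken from the highest power of $q$ downwards, is at most the corresponding partial sum for $f'$.
\end{enumerate}
\end{rem}

\begin{lemma}\label{lem:criterion}
Let $f\succeq0$ be antisymmetric, and let $K\geq1$ be such that $F=\{K\}f$ is a Laurent polynomial. Then $F\in\QQ_{\geq0}[v,v^{-1},z]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sym} we can write $F=c_0+c_1(v+v^{-1})+zF_1$, with $c_0,c_1\in\QQ$ and $F_1$ a symmetric Laurent polynomial. Then
\[
\frac{\{K\}}{\{1\}}\cdot\frac{f}{\{1\}}=\frac Fz=F_1+c_0\sum_{k\geq1}k\,v^{-2k}+c_1\sum_{k\geq1}(2k-1)\,v^{1-2k}.
\]
The left side has non-negative coefficients. Comparing the coefficients of $v^j$ for $j\geq0$ and using the symmetry of $F_1$, we see that $F_1$ has non-negative coefficients. Comparing them for $j\ll0$ gives $c_0,c_1\geq0$.
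\end{proof}

\section{Quantum tori}\label{sec:tori}

We fix a compatible pair $(\Lambda,\widetilde B)$ in the sense of \cite{BZ}. Thus $\widetilde B$ is an integer $m\times n$ matrix, $\Lambda$ is a skew-symmetric integer form on $M=\ZZ^m$, and $\widetilde B^{T}\Lambda=(D\ \ 0)$, where $D=\operatorname{diag}(d_1,\dots,d_n)$ with all $d_i>0$. No condition is imposed on the $d_i$. The quantum torus has a $\ZZ[v^{\pm1}]$-basis $\{X^g\}_{g\in M}$, with $X^gX^{g'}=v^{\Lambda(g,g')}X^{g+g'}$.

\medskip
\noindent{\bf Notation.} Let $N=\ZZ^n$, and let $N^+$ be the set of non-zero vectors with non-negative entries. The \emph{degree} of $\alpha\in N^+$ is $|\alpha|=\sum_i\alpha_i$. The map $p\colon N\to M$, $p(\alpha)=\widetilde B\alpha$, is injective. We put
\[
\langle\alpha,g\rangle=\Lambda(p(\alpha),g)=\sum_{i=1}^nd_i\alpha_ig_i,\qquad
\omega(\alpha,\alpha')=\langle\alpha,p(\alpha')\rangle,\qquad
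K(\alpha)=\gcd(d_1\alpha_1,\dots,d_n\alpha_n),
\]
and $y^\alpha=X^{p(\alpha)}$, $\xi^\alpha=y^\alpha/\{K(\alpha)\}$. We work in the completion of the torus over $\QQ(v)$ with respect to the degree in the $y^\alpha$, $\alpha\in N^+$.
\medskip

The form $\omega$ is skew-symmetric, and we have
\begin{equation}\label{eq:bracket}
[\xi^\alpha,X^g]=\frac{\{\langle\alpha,g\rangle\}}{\{K(\alpha)\}}X^{g+p(\alpha)},\qquad
[\xi^\alpha,\xi^{\alpha'}]=\frac{\{\omega(\alpha,\alpha')\}\{K(\alpha+\alpha')\}}{\{K(\alpha)\}\{K(\alpha')\}}\,\xi^{\alpha+\alpha'}.
\end{equation}
Both coefficients are Laurent polynomials. Indeed, $K(\alpha)$ divides $\langle\alpha,g\rangle$; the least common multiple of $K(\alpha)$ and $K(\alpha')$ divides $\omega(\alpha,\alpha')$; and their greatest common divisor divides $K(\alpha+\alpha')$. Therefore
\[
\mathfrak g=\prod_{\alpha\in N^+}\QQ[v^{\pm1}]\,\xi^\alpha
\]
is a Lie algebra. We put $G=\exp(\mathfrak g)$. For a ray $\rho$ through an element of $N^+$, we denote by $G_\rho$ the abelian subgroup obtained by allowing only $\alpha\in\rho$.

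For $K\geq1$, consider the quantum dilogarithm
\[
\EE_K(x)=\exp\Big(\sum_{k\geq1}\frac{(-1)^{k-1}x^k}{k\{kK\}}\Big).
\]

\begin{definition}\label{def:elem}
An \emph{elementary factor} with exponent $\alpha\in N^+$ is an element of $G$ of one of the following two kinds:
\begin{enumerate}[(i)]
\item a \emph{dilogarithm} $\EE_K(v^ay^\alpha)$, where $a\in\ZZ$ and $K$ divides $K(\alpha)$;
\item an \emph{exponential} $\exp(P\xi^\alpha)$, where $0\neq P\in\cP$.
\end{enumerate}
Its degree is $|\alpha|$.
\end{definition}

\begin{rem}\label{rem:lowest}
In both cases, the coefficient of $\xi^\alpha$ in the logarithm is positive at $v=1$. Hence a non-empty product of elementary factors is non-trivial at $v=1$, and its first non-trivial term occurs in the least degree of its factors.
\end{rem}

\begin{lemma}\label{lem:action}
Let $f$ be an elementary factor with exponent $\alpha'$, and let $\epsilon=\pm1$.
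\begin{enumerate}[(a)]
\item If $\epsilon\langle\alpha',g\rangle\geq0$, then $f^\epsilon X^gf^{-\epsilon}=\sum_{k\geq0}P_kX^{g+kp(\alpha')}$ with all $P_k\in\cP$.
\item If $\epsilon\,\omega(\alpha',\alpha)\geq0$, then $f^\epsilon\xi^\alpha f^{-\epsilon}=\sum_{k\geq0}P'_k\,\xi^{\alpha+k\alpha'}$ with all $P'_k\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an exponential, this follows from \eqref{eq:bracket} and Lemma \ref{lem:cyc}. Let $f=\EE_K(v^ay^{\alpha'})$, and write $\epsilon\langle\alpha',g\rangle=jK$. From $\EE_K(v^{2K}x)=(1+v^Kx)\EE_K(x)$ we get
\begin{equation}\label{eq:dilog}
f^\epsilon X^gf^{-\epsilon}=X^g\prod_{i=1}^{j}\big(1+v^{a+\epsilon(2i-1)K}y^{\alpha'}\big)
=\sum_{k=0}^{j}v^{ak}\Big(\prod_{i=1}^{k}\frac{\{(j+1-i)K\}}{\{iK\}}\Big)X^{g+kp(\alpha')}.
\end{equation}
This proves (a). For (b) take $g=p(\alpha)$; then $P_k'=P_k\{K(\alpha+k\alpha')\}/\{K(\alpha)\}$. This is a Laurent polynomial, because $G$ acts on $\mathfrak g$. So it lies in $\cP$ by Lemma \ref{lem:cyc}.
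\end{proof}

\section{Bipartite quivers}\label{sec:quivers}

In this section $\Gamma$ is the quiver with sources $1,\dots,b$, sinks $1',\dots,c'$, and one arrow from each source to each sink. Representations are taken over $\CC$.

The \emph{type} of a vector $\nu$ is the pair $(r,s)$ formed by the sum of its entries at the sources and the sum of its entries at the sinks. We put $|\nu|=r+s$. Stability is defined by the slope $r/(r+s)$, so that a representation is semistable when no subrepresentation has larger slope. We call $\nu$ \emph{stable} if there is a stable representation of dimension $\nu$.

If $\nu,\nu'$ have types $(r,s),(r',s')$, the Euler form is $\chi(\nu,\nu')=\nu\cdot\nu'-rs'$. It is symmetric on the vectors of any given slope. We write $\chi(\nu)=\chi(\nu,\nu)$. This number is even if and only if $r$ and $s$ are both even. For vectors of the same type,
\begin{equation}\label{eq:dist}
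2\chi(\nu,\nu')=\chi(\nu)+\chi(\nu')-\|\nu-\nu'\|^2 .
\end{equation}

Let $\fM_\nu$ be the stack of semistable representations of dimension $\nu$, and $M_\nu$ its coarse moduli space. If $\nu$ is stable, then $M_\nu$ is an irreducible projective variety of dimension $D_\nu=1-\chi(\nu)$, and its intersection cohomology vanishes in odd degrees \cite{MR}. In this case we put
\[
I_\nu(t)=\sum_ja_j(\nu)t^j,\qquad a_j(\nu)=\dim IH^{2j}(M_\nu,\QQ),
\]
so that $a_0(\nu)=1$ and $a_j(\nu)=a_{D_\nu-j}(\nu)$. If $\nu$ is not stable, we put $I_\nu=0$. The polynomial $I_\nu$ depends only on the \emph{orbit} of $\nu$ under the permutations of the sources and of the sinks. All Poincar\'e series below are taken with $t$ in cohomological degree $2$.

We shall use four known results.

\begin{enumerate}[(A)]
\item (Harder--Narasimhan factorization \cite{Rei} and the theorem of Meinhardt and Reineke \cite{MR}.) In the completed algebra with $x^\nu x^{\nu'}=u^{rs'-r's}x^{\nu+\nu'}$, let $\EE(x)$ denote $\EE_1(x)$ with $u$ in place of $v$. Then
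\[
\prod_{i=1}^b\EE(x^{e_i})\prod_{j=1}^c\EE(x^{e_{j'}})
=\prod_{\mu}\exp\Big(\sum_{\nu\text{ of slope }\mu}\ \sum_{k\geq1}\frac{(-1)^{(k-1)\chi(\nu)}}{k}\,\frac{u^{kD_\nu}I_\nu(u^{-2k})}{u^k-u^{-k}}\,x^{k\nu}\Big),
\]
where the slopes $\mu$ increase from left to right.
\item (Davison and Meinhardt \cite[Theorem A and Section 1.6]{DMe}, with zero potential.) Fix a slope. The cohomological Hall algebra $\bigoplus_\nu H^*(\fM_\nu,\QQ)$ of that slope has a filtration whose associated graded algebra is free supercommutative, up to a twist by signs. Its generators in dimension $\nu$ have Poincar\'e series $I_\nu(t)/(1-t)$. Consequently, if we lift a homogeneous basis of the generators and order it in any way, the ordered monomials span the Hall algebra.
\item (Local quivers \cite{AL}.) If $\nu\neq\nu'$ are stable of the same slope and $1\leq k\leq-\chi(\nu,\nu')$, then $k\nu+\nu'$ is stable. Indeed, the local quiver has $-\chi(\nu,\nu')$ arrows in each direction between its two vertices, so it has a simple representation of dimension $(k,1)$.
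\item (Schofield \cite[Theorems 3.8 and 6.1]{Sch}.) If $k\nu$ is stable for some $k\geq1$, then $\nu$ is stable. Indeed, for $\Gamma$ our stability is Schofield's canonical one, so the stable vectors are the Schur roots.
\end{enumerate}

\begin{prop}\label{prop:betti}
Let $\nu\neq\beta$ be stable vectors of the same type, with $\ell=-\chi(\beta,\nu)>0$, and put $\gamma=\nu+\beta$. Then
\[
\sum_{j\leq k}a_j(\nu)\leq\sum_{j\leq k}a_j(\gamma)\qquad\text{for }0\leq k<\ell .
\]
\end{prop}

\begin{proof}
Let $\cA$ be the abelian category of semistable representations with the slope of $\nu$. Since $\nu$ and $\beta$ are not proportional, there is an integral linear form $\theta$ with $\theta(\gamma)=0$ and $\theta(\nu)<0<\theta(\beta)$. Call a non-zero dimension vector $\nu'$ of this slope \emph{forbidden} if $\theta(\nu')>0$, or if $\theta(\nu')=0$ and $|\nu'|\leq|\gamma|/2$. Let $\fM^\circ\subseteq\fM_\gamma$ be the open substack of objects which have no subobject of forbidden dimension.

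\smallskip
{\bf Claim 1.} The Poincar\'e series of the image of $H^*(\fM_\gamma)\to H^*(\fM^\circ)$ is coefficientwise at most $I_\gamma(t)/(1-t)$.

{\bf Proof of Claim 1.} Write the Hall product so that the left factor corresponds to the subobject. Order the generators in (B) by decreasing $\theta(\nu')/|\nu'|$, breaking ties by increasing $|\nu'|$. Consider an ordered monomial of total dimension $\gamma$ with at least two factors. Since $\theta(\gamma)=0$, its first factor has a forbidden dimension $\nu'$. The monomial is a push-forward from the stack of short exact sequences whose subobject has dimension $\nu'$, so it restricts to zero on $\fM^\circ$. The image is therefore spanned by the generators of dimension $\gamma$.

\smallskip
Fix a stable representation $S$ of dimension $\beta$. Let $Y$ be the moduli space of pairs $(V,\varphi)$, where $V\in\cA$ has dimension $\gamma$ and $\varphi\colon V\to S$ is a morphism, such that every non-zero subobject $V'\subseteq V$ in $\cA$ satisfies
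\begin{equation}\label{eq:Y}
\theta(V')\leq0,\qquad\text{with strict inequality if }\varphi(V')=0 .
\end{equation}

{\bf Claim 2.} The space $Y$ is a smooth projective variety, and the Poincar\'e series of $H^*(Y)$ is coefficientwise at most $I_\gamma(t)/(1-t)$.

{\bf Proof of Claim 2.} Let $\theta_0$ be the weight defining $\cA$, and put $\theta_1=C\theta_0+\theta$ with $C\gg0$. Consider $\theta_1$-semistable representations $V$ of dimension $\gamma$, together with linear maps $\varphi_x\colon V_x\to S_x$ at all vertices $x$, which kill no non-zero subrepresentation with $\theta_1=0$. These data have a fine moduli space, the smooth model of Engel and Reineke \cite{ER} for the opposite quiver. It is projective because $\Gamma$ is acyclic. Our $Y$ is the closed subscheme on which $\varphi$ is a morphism of representations, so it is projective.

Taking $V'=V$ in \eqref{eq:Y} shows that $\varphi\neq0$. As $S$ is simple in $\cA$, the map $\varphi$ is surjective, and its kernel is an object of $\cA$ of dimension $\nu$. Let $E$ be the affine space of representations on $\CC^\nu\oplus S$ which have $\CC^\nu$ as a subrepresentation with quotient $S$. Let $L$ be the group of graded automorphisms which preserve $\CC^\nu$ and induce the identity on $S$. Then $Y$ is an open substack of $[E/L]$, and in particular it is smooth.

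Restriction from a smooth variety to an open subset is surjective onto the lowest weight part of the cohomology \cite[Corollaire 3.2.17]{Del}. Apply this to finite-dimensional approximations of $[E/L]$. Since $H^*(Y)$ is pure, we find that $H^*(BL)\to H^*(Y)$ is surjective. The group $L$ is an extension of $GL_\nu$ by a unipotent group, so $H^*(BGL_\gamma)\to H^*(BL)$ is surjective too. Hence the map $Y\to\fM_\gamma$, $(V,\varphi)\mapsto V$, is surjective on cohomology.

By Claim 1, it remains to see that this map lands in $\fM^\circ$. Let $V'\subseteq V$ be a non-zero subobject with $\theta(V')\geq0$. By \eqref{eq:Y}, $\theta(V')=0$ and $V'$ maps onto $S$. It is not isomorphic to $S$, because $\theta(\beta)>0$. Thus $|\dim V'|>|\beta|=|\gamma|/2$, as required.

\smallskip
Now consider the projective morphism $Y\to M_\nu$, $(V,\varphi)\mapsto\ker\varphi$. If $U$ is stable of dimension $\nu$, then $\operatorname{Hom}(S,U)=0$, so $\dim\operatorname{Ext}^1(S,U)=\ell$. The split extension of $S$ by $U$ violates \eqref{eq:Y}. A non-split extension satisfies it, since its only non-zero proper subobject in $\cA$ is $U$. Over the stable locus, the morphism is therefore a fibration with fibre $\mathbb{P}^{\ell-1}$. By the decomposition theorem \cite{BBD}, the Poincar\'e series of $H^*(Y)$ is coefficientwise at least $(1+t+\dots+t^{\ell-1})I_\nu(t)$. Comparing the coefficient of $t^k$ with Claim 2 gives the proposition.
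\end{proof}

\section{The doubling inequality}\label{sec:double}

Here we fix positive integers $K,K'$ and a common multiple $\lambda$ of them. We take $\Gamma$ with $b=\lambda/K$ and $c=\lambda/K'$, and we set $t=q^{-\lambda}$. Define
\[
w(\nu)=\sum_{i=1}^b\frac{b+1-2i}{2b}\,\nu_i+\sum_{j=1}^c\frac{c+1-2j}{2c}\,\nu_{j'},\qquad
R_\nu(v)=t^{\chi(\nu)/2-w(\nu)}\,\frac{I_\nu(t)}{1-t}.
\]
Note that $2\lambda w(\nu)\in\ZZ$, so $R_\nu\in\QQ(v)$. If $\delta$ is an integer vector of type $(0,0)$, then
\begin{equation}\label{eq:w}
\lambda w(\delta)\in\ZZ,\qquad \|\delta\|^2\in2\ZZ,\qquad |w(\delta)|\leq\tfrac12\|\delta\|^2 .
\end{equation}
For a type $(r,s)$, we put $\kappa(r,s)=\gcd(rK,sK',\lambda)$.

\begin{lemma}\label{lem:orbit}
Let $O$ be an orbit of stable vectors of type $(r,s)$, and let $\kappa=\kappa(r,s)$. Then $R_O=\sum_{\nu\in O}R_\nu$ is antisymmetric, and its expansion has non-negative coefficients. Moreover, $\{\kappa\}R_O$ is a Laurent polynomial, whose value at $v=1$ is $\frac{\kappa}{\lambda}\sum_{\nu\in O}I_\nu(1)$.
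\end{lemma}

\begin{proof}
The non-negativity is clear from the definition. For $\nu\in O$, we have
\[
R_O=\frac{v^{\lambda D_\nu}I_\nu(t)}{\{\lambda\}}\,W,\qquad W=\sum_{\nu'\in O}v^{2\lambda w(\nu')}.
\]
The numerator of the fraction is symmetric. So is $W$, because reversing the order of the sources and of the sinks changes the sign of $w$. Hence $R_O$ is antisymmetric.

A cyclic permutation of the sources changes $2\lambda w$ by $2rK$ modulo $2\lambda$, and one of the sinks changes it by $2sK'$. So the class of $W$ modulo $v^{2\lambda}-1$ is fixed under multiplication by $v^{2rK}$ and by $v^{2sK'}$, hence by $v^{2\kappa}$. This means that $\{\lambda\}$ divides $\{\kappa\}W$. The value at $v=1$ is immediate.
\end{proof}

\begin{definition}
We refer to the sources and to the sinks as the two \emph{sides} of $\Gamma$. A vector is \emph{special} if it is constant on each side, or if it is obtained from such a vector by adding $\pm1$ to one entry.
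\end{definition}

\begin{prop}\label{prop:double}
Suppose that $r$ and $s$ are not both even. Let $\cS$ be the set of non-special stable vectors of type $(r,s)$, and let $\gamma$ run over the stable vectors of type $(2r,2s)$. Then
\[
\frac12\sum_{\nu\in\cS}R_\nu(v^2)\ \preceq\ \sum_\gamma R_\gamma(v).
\]
If $\cS\neq\emptyset$, then also $\sum_{\nu\in\cS}I_\nu(1)<4\sum_\gamma I_\gamma(1)$.
\end{prop}

\begin{proof}
On vectors of type $(r,s)$ the number $\chi$ is odd, and on stable vectors it is at most $1$. We distinguish two cases.

\smallskip
{\bf Case 1.} There is a stable vector $\beta_0$ of type $(r,s)$ with $\chi(\beta_0)\leq-1$.

Let $\nu\in\cS$. If $\nu\neq\beta_0$, take $\beta=\beta_0$. If $\nu=\beta_0$, take for $\beta$ a different element of its orbit; there is one, since $\nu$ is not special. Put $\gamma=\nu+\beta$ and $\delta=\nu-\beta$. Each $\gamma$ arises in this way from at most two elements of $\cS$. It therefore suffices to prove that $\gamma$ is stable and that
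\begin{equation}\label{eq:case1}
R_\nu(v^2)\preceq R_\gamma(v),\qquad I_\nu(1)<2I_\gamma(1).
\end{equation}

By \eqref{eq:dist},
\[
\ell=-\chi(\beta,\nu)=\tfrac12\big(\|\delta\|^2-\chi(\nu)-\chi(\beta)\big)\geq1+\tfrac12D_\nu .
\]
So $\gamma$ is stable by (C), and Proposition \ref{prop:betti} applies. Since $I_\nu$ is palindromic of degree $D_\nu\leq2(\ell-1)$, we have $\sum_{j<\ell}a_j(\nu)\geq\frac12I_\nu(1)$. Hence $\sum_{j\leq k}a_j(\nu)\leq2\sum_{j\leq k}a_j(\gamma)$ for every $k$; that is,
\[
I_\nu(t)\preceq2I_\gamma(t).
\]
Moreover, $D_\gamma=D_\nu+D_\beta+2\ell-1\geq\ell$ and $a_{D_\gamma}(\gamma)=1$. This gives the strict inequality in \eqref{eq:case1}.

Next, put $\varepsilon(\nu)=w(\nu)-\chi(\nu)/2$. By \eqref{eq:dist} and \eqref{eq:w},
\[
\varepsilon(\gamma)-2\varepsilon(\nu)=\tfrac12\|\delta\|^2-w(\delta)-\chi(\beta)
\]
is an element of $\lambda^{-1}\ZZ$, and it is at least $1$. Comparing partial sums, we have $I_\nu(t^2)\preceq I_\nu(t)$ and $t/(1-t^2)\preceq\frac12/(1-t)$. Now Remark \ref{rem:order} gives
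\[
R_\nu(v^2)=t^{-2\varepsilon(\nu)}\frac{I_\nu(t^2)}{1-t^2}
\ \preceq\ t^{-\varepsilon(\gamma)}\frac{t\,I_\nu(t)}{1-t^2}
\ \preceq\ t^{-\varepsilon(\gamma)}\frac{I_\nu(t)}{2(1-t)}
\ \preceq\ R_\gamma(v).
\]

\smallskip
{\bf Case 2.} Every stable vector $\nu$ of type $(r,s)$ has $\chi(\nu)=1$, and hence $I_\nu=1$.

We first show that two entries of such a $\nu$ on the same side differ by at most $1$. Suppose that $\nu_x-\nu_{x'}=e\geq2$, and let $\nu'$ be obtained by interchanging these entries. Then $\chi(\nu,\nu')=1-e^2$, so $(e-1)\nu+\nu'$ is stable by (C). This vector equals $e\nu^\flat$, where $\nu^\flat$ is obtained from $\nu$ by moving one unit from $x$ to $x'$. By (D), $\nu^\flat$ is stable. But $\chi(\nu^\flat)=3-2e<0$, a contradiction.

Let $\nu\in\cS$. A \emph{change} of $\nu$ is a pair of consecutive vertices on one side at which its entries differ. If $\nu$ has two disjoint changes, choose two of them, and let $\nu'$ be obtained by interchanging the two entries in each. Suppose instead that there are no two disjoint changes. Then $\nu$ is constant on one side. Two overlapping changes on the other side would make $\nu$ special, so there is exactly one change. As $\nu$ is not special, each of the two values on that side occurs at least twice. We then obtain $\nu'$ by interchanging the two entries just before the change with the two entries just after it.

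In both cases $\nu'$ lies in the orbit of $\nu$. The vector $\delta=\nu-\nu'$ has four non-zero entries, all equal to $\pm1$, supported on two disjoint pairs of consecutive vertices. By \eqref{eq:dist}, $\chi(\nu,\nu')=-1$. So $\gamma=\nu+\nu'$ is stable by (C), with $\chi(\gamma)=0$ and $I_\gamma=1+t$.

Now fix $\gamma$, and consider the vectors $\nu\in\cS$ which give rise to it. Since $2\nu=\gamma+\delta$, each of them is determined by its $\delta$, and the support of $\delta$ is the set of odd entries of $\gamma$. This set determines the two pairs. There are thus at most six possibilities for $\delta$, and the corresponding values of $w(\delta)$ are as follows.
\begin{itemize}
\item If the pairs lie on different sides, then $b,c\geq2$ and the values are among $\pm\frac1b\pm\frac1c$.
\item If both pairs consist of sources, then $b\geq4$ and the values are among $0,0,\pm\frac2b,\pm\frac4b$. The case of sinks is the same, with $c$ in place of $b$.
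\end{itemize}
In every case $|w(\delta)|\leq1$, and at most two of the values are positive. By Remark \ref{rem:order}(iii),
\[
\sum_\delta t^{1-w(\delta)}\preceq2+4t+2t^2=2(1+t)^2 .
\]
Multiplying by $\frac12t^{-w(\gamma)}/(1-t^2)$, we obtain $\frac12\sum_\nu R_\nu(v^2)\preceq R_\gamma(v)$, where $\nu$ runs over the vectors giving rise to $\gamma$. For the same vectors, $\sum_\nu I_\nu(1)\leq6<8=4I_\gamma(1)$. Summing over $\gamma$ finishes the proof.
\end{proof}

\section{Ordered factorizations}\label{sec:order}

In this section $\Pi$ is a plane spanned by two elements of $N^+$, on which $\omega$ does not vanish. We order the rays through $\Pi\cap N^+$ by declaring $\rho<\rho'$ when $\omega(\rho,\rho')<0$. Let $G_\Pi\subseteq G$ be the subgroup obtained by allowing only exponents in $\Pi$. Every $h\in G_\Pi$ can be written uniquely as $\prod_\rho h_\rho$, with $h_\rho\in G_\rho$ and the rays increasing from left to right. We call the $h_\rho$ the \emph{ordered factors} of $h$.

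\begin{definition}
An element of $G_\rho$ is \emph{positive} if, modulo every degree, it is a finite product of elementary factors with exponents in $\rho$. An element of $G_\Pi$ is positive if all its ordered factors are.
\end{definition}

\begin{prop}\label{prop:twodilog}
Let $f=\EE_K(v^ay^\alpha)$ and $f'=\EE_{K'}(v^{a'}y^{\alpha'})$ be dilogarithms with $\lambda=\omega(\alpha,\alpha')>0$. Then $ff'$ is positive.
\end{prop}

\begin{proof}
Both $K$ and $K'$ divide $\lambda$, so we may use the notation of Section \ref{sec:double}. For a type $\mathbf n=(r,s)$, put
\[
\alpha_{\mathbf n}=r\alpha+s\alpha',\qquad Z_{\mathbf n}=v^{ar+a's}y^{\alpha_{\mathbf n}}.
\]
Observe that $\kappa(\mathbf n)$ divides $K(\alpha_{\mathbf n})$. Apply to the identity (A) the algebra homomorphism which sends $u$ to $v^\lambda$ and, for $\nu$ of type $\mathbf n$, sends $x^\nu$ to $t^{-w(\nu)}Z_{\mathbf n}$. We have
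\begin{equation}\label{eq:fission}
\sum_{i=1}^bt^{-kw(e_i)}=\frac{\{k\lambda\}}{\{kK\}},\qquad\sum_{j=1}^ct^{-kw(e_{j'})}=\frac{\{k\lambda\}}{\{kK'\}},
\end{equation}
so the left side of (A) becomes $ff'$. The right side becomes its ordered factorization. The logarithm of the factor of slope $\mu$ is
\begin{equation}\label{eq:log}
\sum_{\mathbf n\text{ of slope }\mu}\ \sum_{\nu\text{ of type }\mathbf n}\ \sum_{k\geq1}\frac{(-1)^{(k-1)\chi(\nu)}}{k}\,R_\nu(v^k)\,Z_{k\mathbf n}.
\end{equation}
Call $\mathbf n$ \emph{odd} if $r$ and $s$ are not both even. Negative signs occur in \eqref{eq:log} only for odd $\mathbf n$ and even $k$.

First consider an orbit of special stable vectors of odd type $\mathbf n$. Write $u^{D_\nu}I_\nu(u^{-2})=\sum_jm_ju^j$, with $m_j\in\ZZ_{\geq0}$. By \eqref{eq:fission}, the contribution of this orbit to \eqref{eq:log} is the logarithm of
\[
\prod_j\EE_{K''}(v^{\lambda j}Z_{\mathbf n})^{m_j},
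\]
where $K''=\lambda$ if the vectors are constant on both sides, $K''=K$ if they are constant only on the sinks, and $K''=K'$ if they are constant only on the sources. Constancy on the sources gives $\lambda\mid rK$, and constancy on the sinks gives $\lambda\mid sK'$. In each case, therefore, $K''$ divides $\kappa(\mathbf n)$, and these factors are elementary.

Now let $R_{\mathbf n}$ be the sum of the $R_\nu$ of type $\mathbf n$, omitting the special vectors when $\mathbf n$ is odd. The remaining terms of \eqref{eq:log} can be grouped into terms $\frac1kR(v^k)Z_{k\mathbf n}$ of three kinds:
\begin{enumerate}[(i)]
\item $\mathbf n$ is odd, $k$ is odd, and $R=R_{\mathbf n}$;
\item $\mathbf n\in4\ZZ^2$, $k\geq1$, and $R=R_{\mathbf n}$;
\item $\mathbf n=2\mathbf n'$ with $\mathbf n'$ odd, $k\geq1$, and $R(v)=R_{\mathbf n}(v)-\frac12R_{\mathbf n'}(v^2)$.
\end{enumerate}
Put $\kappa=\kappa(\mathbf n)$ in the first two cases. In the third, put $\kappa=2\kappa(\mathbf n')$, which is a multiple of $\kappa(\mathbf n)$. In all cases $\kappa$ divides $K(\alpha_{\mathbf n})$.

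By Lemma \ref{lem:orbit}, $R$ is antisymmetric and $\{\kappa\}R$ is a Laurent polynomial. By the same lemma and Proposition \ref{prop:double}, $R\succeq0$, and $\{\kappa\}R$ is positive at $v=1$ unless $R=0$. Hence $\{\kappa\}R\in\cP$ by Lemma \ref{lem:criterion}. It follows that
\[
\frac1kR(v^k)Z_{k\mathbf n}=\frac{v^{k(ar+a's)}}{k}\cdot\{k\kappa\}R(v^k)\cdot\frac{\{kK(\alpha_{\mathbf n})\}}{\{k\kappa\}}\,\xi^{k\alpha_{\mathbf n}}
\]
belongs to $\cP\,\xi^{k\alpha_{\mathbf n}}$. So each non-zero term is the logarithm of an elementary factor.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $h\in G_\Pi$ be positive, $\alpha\in\Pi\cap N^+$ and $P\in\cP$. Then $h\exp(P\xi^\alpha)$ and $\exp(P\xi^\alpha)h$ are positive.
\end{lemma}

\begin{proof}
We treat the first product; the argument for the second is the same. Work modulo terms of degree $>k$, so that only finitely many rays $\rho_1<\dots<\rho_l$ matter. For a variable $\tau$, write the ordered factorization
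\[
h(\tau)=h\exp(\tau P\xi^\alpha)=h_1\cdots h_l,\qquad h_i=h_{\rho_i}\exp(\eta_i(\tau)),\qquad\eta_i(0)=0 .
\]
We prove by induction on $k$ that the coefficients of the $\eta_i$ lie in $\cP[\tau]$. Setting $\tau=1$ then gives the lemma.

We have $h'(\tau)=h_1\cdots h_l\,P\xi^\alpha$. Consider any expression $h_1\cdots h_i\,\xi^{\alpha'}h_{i+1}\cdots h_l$, and let $\rho'$ be the ray of $\alpha'$. If $\rho'<\rho_i$, substitute
\[
h_i\,\xi^{\alpha'}=(h_i\xi^{\alpha'}h_i^{-1})\,h_i .
\]
If $\rho'>\rho_{i+1}$, substitute
\[
\xi^{\alpha'}h_{i+1}=h_{i+1}\,(h_{i+1}^{-1}\xi^{\alpha'}h_{i+1}).
\]
These conjugates involve only the terms of degree $<k$ of the conjugating element. By the induction hypothesis, \eqref{eq:bracket} and Lemma \ref{lem:action}(b), each of them is $\xi^{\alpha'}$ plus terms of higher degree with coefficients in $\cP[\tau]$. The term $\xi^{\alpha'}$ has moved one step towards its own ray, so this process terminates. We obtain
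\[
h'(\tau)=\sum_ih_1\cdots h_i\,\zeta_i\,h_{i+1}\cdots h_l,
\]
where $\zeta_i$ is supported on $\rho_i$ and has coefficients in $\cP[\tau]$. The same identity holds with $\eta_i'(\tau)$ in place of $\zeta_i$. Looking at the least degree in which some $\eta_i'-\zeta_i$ is non-zero, we conclude that $\eta_i'=\zeta_i$ for all $i$. Integration from $\tau=0$ completes the induction.
\end{proof}

\begin{theorem}\label{thm:sort}
Every finite product of elementary factors with exponents in $\Pi$, taken in any order, is positive.
\end{theorem}

\begin{proof}
Work modulo terms of degree $>k$, discarding all factors of degree $>k$. Say that two factors $f,f'$ of the product form an \emph{inversion} if $f$ stands to the left of $f'$ and the ray of $f$ is larger. Its \emph{weight} is the sum of the degrees of $f$ and $f'$. If there is no inversion, we are done. Otherwise there is an inversion formed by two adjacent factors $f,f'$, say of weight $j$.

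By Proposition \ref{prop:twodilog} or Lemma \ref{lem:exp}, the element $ff'$ is positive. Its two extreme ordered factors are $f'$ and $f$. Thus $ff'=f'hf$, where $h$ is an ordered product of elementary factors. The element $h$ is trivial in degrees $<j$, so all its factors have degree at least $j$, by Remark \ref{rem:lowest}.

Replacing $ff'$ by $f'hf$ removes one inversion of weight $j$, and creates only inversions of larger weight. Hence the list of the numbers of inversions of weights $2,3,\dots,2k$ decreases lexicographically, and the process ends.
\end{proof}

\begin{definition}
An element of $G_\rho$ is \emph{integral} if, modulo every degree, it is a finite product of elements $\EE_{K(\alpha)}(v^ay^\alpha)^{\pm1}$ with $\alpha\in\rho$ and $a\in\ZZ$.
\end{definition}

By \eqref{eq:dilog} and its inverse, conjugation by an integral element preserves the set of series in the $X^g$ with coefficients in $\ZZ[v^{\pm1}]$.

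\begin{lemma}\label{lem:int}
If $h\in G_\Pi$ is a finite product of integral elements, then its ordered factors are integral.
\end{lemma}

\begin{proof}
Suppose that this is known modulo terms of degree $\geq k$. Modulo terms of degree $>k$, we can then write $h_\rho=\tilde h_\rho\exp(P_\rho\xi^{\alpha_\rho})$, with $\tilde h_\rho$ integral and $|\alpha_\rho|=k$; the second factor is absent if $\rho$ contains no vector of degree $k$. These second factors are central. So conjugation by $\exp(\sum_\rho P_\rho\xi^{\alpha_\rho})$ preserves integrality of coefficients in degrees $\leq k$.

Apply it to $X^g$, where $\langle\alpha_\rho,g\rangle=K(\alpha_\rho)$. By \eqref{eq:bracket} and the injectivity of $p$, we get $P_\rho\in\ZZ[v^{\pm1}]$. Finally, for $|\alpha|=k$, the elements $\exp(v^a\xi^\alpha)$ and $\EE_{K(\alpha)}(v^ay^\alpha)$ agree in degrees $\leq k$.
\end{proof}

\section{Scattering diagrams}\label{sec:scat}

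We begin by recalling the quantum cluster scattering diagram; see \cite[Section 1]{GHKK} and \cite{Man,Nak1}.

A \emph{wall} is a pair $(\mathfrak d,f)$. Here $\mathfrak d$ is a rational polyhedral cone of codimension one in $M_\RR=M\otimes\RR$, contained in $\alpha^\perp$ for some $\alpha\in N^+$, and $f\in G_\rho$, where $\rho$ is the ray of $\alpha$. The wall is \emph{incoming} if $p(\alpha)\in\mathfrak d$. A \emph{scattering diagram} is a set of walls which is finite modulo every degree.

To a general path we attach the product of the elements $f^{\pm1}$ over the walls it crosses, with later crossings on the left. The exponent is $+1$ when the path goes from $\langle\alpha,-\rangle>0$ to $\langle\alpha,-\rangle<0$. The diagram is \emph{consistent} if this product depends only on the end points of the path. For a general point $\theta\in\alpha^\perp$, let $f_\theta\in G_\rho$ be the product of the elements on the walls through $\theta$.

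By \cite{KS} and \cite[Theorem 1.21]{GHKK}, there is a consistent scattering diagram $\mathfrak D$ whose incoming walls are
\[
\big(e_i^\perp,\ \EE_{d_i}(y^{e_i})\big),\qquad i=1,\dots,n,
\]
and these conditions determine the elements $f_\theta$ uniquely. By this uniqueness, the specialization of $\mathfrak D$ at $v=1$ is the cluster scattering diagram of \cite{GHKK}.

\begin{theorem}\label{thm:walls}
All the elements $f_\theta$ of $\mathfrak D$ are positive and integral.
\end{theorem}

\begin{proof}
We prove positivity modulo terms of degree $>k$, by induction on $k$. Only finitely many walls then matter. Let $\theta\in\alpha^\perp$, and let $\rho$ be the ray of $\alpha$. Consider the half-line
\[
\theta+\RR_{\geq0}\,p(\alpha)\subseteq\alpha^\perp .
\]
After moving $\theta$ slightly inside $\alpha^\perp$, we may assume that it meets the other hyperplanes and the boundaries of the walls transversally, at general points of loci of codimension two.

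Far out on the half-line, only incoming walls in $\alpha^\perp$ remain. Indeed, a closed convex cone containing arbitrarily distant points of the half-line contains $p(\alpha)$. So there the wall element is $1$ or $\EE_{d_i}(y^{e_i})$, which is positive. We now move back towards $\theta$, and show that positivity is preserved at each point $\theta_0$ where the wall element may change.

If all the walls through $\theta_0$ lie in $\alpha^\perp$, consistency shows that nothing changes. Otherwise their normal vectors span a plane $\Pi$, and $\omega$ does not vanish on $\Pi$, by transversality. Near $\theta_0$, the locus $\Pi^\perp$ cuts each hyperplane $\rho'^\perp$, $\rho'\subseteq\Pi$, into two halves. Let $f^{\rm in}_{\rho'}$ be the wall element on the half in the direction of $p(\rho')$, and $f^{\rm out}_{\rho'}$ the element on the other half.

There are two ways around $\Pi^\perp$ from the sector where all of $\Pi\cap N^+$ is positive to the sector where it is negative. One crosses the first halves, and the other crosses the second halves. If $\rho'>\rho''$, then $\rho'$ is still positive on $p(\rho'')$; so the first path crosses $\rho''^\perp$ before $\rho'^\perp$. The second path crosses them in the opposite order. Consistency therefore reads
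\[
\prod_{\rho'\text{ decreasing}}f^{\rm in}_{\rho'}=\prod_{\rho'\text{ increasing}}f^{\rm out}_{\rho'} .
\]

We already know that $f^{\rm in}_\rho$ is a product of elementary factors modulo terms of degree $>k$. For $\rho'\neq\rho$, the induction hypothesis says that $f^{\rm in}_{\rho'}$ is such a product times an element of $G_{\rho'}$ of degree $k$. These extra elements are central modulo terms of degree $>k$, so they do not affect the ordered factor on $\rho$. By Theorem \ref{thm:sort}, $f^{\rm out}_\rho$ is a product of elementary factors modulo terms of degree $>k$, as we wanted.

Integrality is proved by the same argument, with Lemma \ref{lem:int} in place of Theorem \ref{thm:sort}.
\end{proof}

\noindent{\bf Notation.} For $\alpha\in N$, put $\sigma(\alpha)=\sum_id_i\alpha_i^2+\sum_{i<j}\omega(e_i,e_j)\alpha_i\alpha_j$. Then
\[
\sigma(\alpha+\alpha')\equiv\sigma(\alpha)+\sigma(\alpha')+\omega(\alpha,\alpha')\pmod 2 .
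\]

\begin{lemma}\label{lem:symmetry}
All the elements $\log f_\theta$ are fixed by the two involutions
\[
P(v)\xi^\alpha\mapsto P(v^{-1})\xi^\alpha,\qquad P(v)\xi^\alpha\mapsto(-1)^{\sigma(\alpha)+K(\alpha)}P(-v)\xi^\alpha .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bracket}, both maps are automorphisms of $\mathfrak g$ as a Lie algebra over $\QQ$. Both fix
\[
\log\EE_{d_i}(y^{e_i})=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}\,\xi^{ke_i}.
\]
The assertion follows from the uniqueness of $\mathfrak D$.
\end{proof}

\section{Positivity}\label{sec:pos}

Let $0\neq g\in M$, and let $\theta\in M_\RR$ be a general point. A \emph{broken line} for $g$ is a piecewise linear path which comes from infinity and ends at $\theta$, with a monomial $FX^{g'}$ attached to each segment. The first monomial is $X^g$, and a segment carrying $FX^{g'}$ has velocity $-g'$. The path may bend only at a general point $\theta'$ of a wall contained in some $\alpha^\perp$. There the new monomial is one of the terms of $f_{\theta'}^{\epsilon}\,FX^{g'}f_{\theta'}^{-\epsilon}$, where $\epsilon$ is the sign of $\langle\alpha,g'\rangle$.

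The \emph{quantum theta function} $\vartheta_g(\theta)$ is the sum of the last monomials of all broken lines for $g$ ending at $\theta$. We put $\vartheta_0=1$. The following facts hold in this generality; see \cite{CPS} and \cite[Section 2]{Man}.

\begin{enumerate}[(T1)]
\item The series $\vartheta_g(\theta')$ is obtained from $\vartheta_g(\theta)$ by conjugating with the product attached to a path from $\theta$ to $\theta'$.
\item There is an expansion $\vartheta_g\vartheta_{g'}=\sum_{g''}C_{g,g'}^{g''}\vartheta_{g''}$, possibly infinite. The coefficient $C_{g,g'}^{g''}$ is the coefficient of $X^{g''}$ in $\vartheta_g(\theta)\vartheta_{g'}(\theta)$, for a general $\theta$ sufficiently close to $g''$.
\end{enumerate}
At $v=1$ one obtains the theta functions and structure constants of \cite{GHKK}.

\begin{theorem}\label{thm:theta}
Let $(\Lambda,\widetilde B)$ be any compatible pair.
\begin{enumerate}[(a)]
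\item Every non-zero coefficient of $\vartheta_g(\theta)$ has the form \eqref{eq:main}.
\item Every structure constant $C_{g,g'}^{g''}$ lies in $\cP\cap\ZZ[v^{\pm1}]$.
\item A coefficient of $\vartheta_g(\theta)$, or a structure constant, vanishes if and only if its classical counterpart vanishes.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:walls} and Lemma \ref{lem:action}(a), each bend multiplies the coefficient of a broken line by an element of $\cP\cap\ZZ[v^{\pm1}]$. Only finitely many broken lines contribute to a given monomial. So all the coefficients of $\vartheta_g(\theta)$ lie in $\cP\cap\ZZ[v^{\pm1}]$. Together with (T2), this gives (b). Since a non-zero element of $\cP$ is positive at $v=1$, we also obtain (c).

On the space of series $\sum_\alpha F_\alpha X^{g+p(\alpha)}$, consider the involutions
\[
F_\alpha(v)\mapsto F_\alpha(v^{-1}),\qquad F_\alpha(v)\mapsto(-1)^{\sigma(\alpha)+\langle\alpha,g\rangle}F_\alpha(-v).
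\]
By \eqref{eq:bracket} and Lemma \ref{lem:symmetry}, they commute with conjugation by every $f_{\theta'}$. They fix $X^g$, so they fix every monomial of every broken line for $g$. Hence each coefficient $F$ of $\vartheta_g(\theta)$ is symmetric, and it is either an even or an odd function of $v$. By Lemma \ref{lem:sym}, $F=A(z)+(v+v^{-1})A'(z)$, where $A$ and $A'$ have non-negative integer coefficients. One of the two vanishes, by parity. If $F\neq0$, the other has a positive constant term, because $F(1)>0$. This proves (a).
\end{proof}

It remains to identify the quantum cluster monomials with theta functions. Let $\Sigma$ be a quantum seed obtained from the initial one by mutations. We denote its exchange matrix by $(b_{jk})$, its variables by $X_1,\dots,X_m$, its extended $g$-vectors by $g_1,\dots,g_m$, and its $c$-vectors by $c_1,\dots,c_n$. The $g_j$ form a basis of $M$, and the $c_k$ form a basis of $N$. We use the following classical results; see \cite[Sections 2--5]{GHKK}, \cite{NZ} and \cite{Nak2}.

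\begin{enumerate}[(G1)]
\item For each $k\leq n$ there is a sign $\epsilon$ with $\epsilon c_k\in N^+$. Mutation at $k$ replaces $g_k$ by
\[
g_k'=-g_k+\sum_j[-\epsilon b_{jk}]_+\,g_j,
\]
where $[x]_+=\max(x,0)$, and keeps the other $g_j$.
\item We have $\langle c_k,g_j\rangle=d_k\delta_{jk}$ and $p(c_k)=\sum_jb_{jk}g_j$. In particular, $K(c_k)=d_k$.
\item The cone $C_\Sigma$ generated by $g_1,\dots,g_n,\pm g_{n+1},\dots,\pm g_m$ is a chamber of the classical diagram. The chambers $C_\Sigma$ and $C_{\mu_k\Sigma}$ share a facet in $c_k^\perp$, which carries the specialization at $v=1$ of $\EE_{d_k}(y^{\epsilon c_k})$.
\item If $g\in C_\Sigma\cap M$ and $\theta$ is in the interior of $C_\Sigma$, then the classical theta function of $g$ at $\theta$ is the monomial with exponent $g$.
\end{enumerate}

\begin{prop}\label{prop:monomial}
Let $\theta_0$ be a general point of the initial chamber, and let $a\in\ZZ^m$ with $a_1,\dots,a_n\geq0$. The normalized cluster monomial of $\Sigma$ with exponent $a$ equals $\vartheta_g(\theta_0)$, where $g=\sum_ja_jg_j$.
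\end{prop}

\begin{proof}
By Theorem \ref{thm:walls}, Remark \ref{rem:lowest} and (G3), all the wall elements in the interior of $C_\Sigma$ are trivial.

\smallskip
{\bf Claim.} On the facet in (G3), the wall element is $f=\EE_{d_k}(y^\alpha)$, where $\alpha=\epsilon c_k$.

{\bf Proof of the Claim.} Modulo terms of sufficiently large degree, write the wall element as a product of elementary factors. Their exponents are multiples of the primitive vector $\alpha$. At $v=1$, the logarithm of the product is $\xi^\alpha-\frac12\xi^{2\alpha}+\cdots$. The coefficient of $\xi^{2\alpha}$ is negative, so one of the factors is a dilogarithm $\EE_K(v^{a'}y^\alpha)$. At $v=1$ this factor contributes $d_k/K\geq1$ to the coefficient of $\xi^\alpha$, while no factor contributes negatively. Hence $K=d_k$. The product of the other factors is then trivial at $v=1$, so it is empty by Remark \ref{rem:lowest}. Finally, $a'=0$ by Lemma \ref{lem:symmetry}.

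\smallskip
Let $\Psi_\Sigma$ be conjugation by the product attached to a path from $C_\Sigma$ to the initial chamber. We show that $\Psi_\Sigma(X^{g_j})=X_j$ for all $j$, by induction on the number of mutations. Assume it for $\Sigma$. Then $\Psi_\Sigma(X^{\sum a_jg_j})$ is the normalized monomial of $\Sigma$ with exponent $a$, for every $a\in\ZZ^m$.

By the Claim, $\Psi_{\mu_k\Sigma}(x)=\Psi_\Sigma(f^{-\epsilon}xf^{\epsilon})$. By (G2), the element $f$ commutes with $X^{g_j}$ for $j\neq k$. Moreover $\langle\alpha,g_k'\rangle=-\epsilon d_k$, so \eqref{eq:dilog} gives
\[
f^{-\epsilon}X^{g_k'}f^{\epsilon}=X^{g_k'}+X^{g_k'+\epsilon p(c_k)}
=X^{-g_k+\sum_j[-b_{jk}]_+g_j}+X^{-g_k+\sum_j[b_{jk}]_+g_j}.
\]
After applying $\Psi_\Sigma$, this is the quantum exchange relation of \cite{BZ}. So the assertion holds for $\mu_k\Sigma$.

Now let $\theta$ be a general point of $C_\Sigma$. By (G4) and Theorem \ref{thm:theta}(c), we have $\vartheta_g(\theta)=X^g$. By (T1), $\vartheta_g(\theta_0)=\Psi_\Sigma(X^g)$, which is the required monomial.
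\end{proof}

\begin{theorem}\label{thm:cluster}
Consider a quantum cluster algebra with any skew-symmetrizable exchange matrix and any compatible form. Expand a quantum cluster variable, or a normalized quantum cluster monomial, in the normalized Laurent monomials of any seed. Then every non-zero coefficient has the form
\[
(q^{1/2}+q^{-1/2})^{\epsilon}\sum_{j\geq0}n_j\,(q-2+q^{-1})^{j},\qquad\epsilon\in\{0,1\},\quad n_j\in\ZZ_{\geq0},\quad n_0>0 .
\]
\end{theorem}

\begin{proof}
Take the given seed as the initial one, and combine Proposition \ref{prop:monomial} with Theorem \ref{thm:theta}(a).
\end{proof}

\begin{corollary}\label{cor:tori}
Let $F(v)$ be a non-zero coefficient of a quantum cluster monomial or of a quantum theta function, and let $e$ be its degree in $v$.
\begin{enumerate}[(a)]
\item The polynomial $v^eF$ is a polynomial in $q-1$ with non-negative integer coefficients.
\item The Taylor coefficients of $F(\exp\hbar)$ at $\hbar=0$ are non-negative. In particular, for real $v>0$, the value $F(v)$ is at least the classical coefficient $F(1)$, which is positive.
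\end{enumerate}
\end{corollary}

\begin{proof}
Write $F$ as in \eqref{eq:main}, so that $e=\epsilon+2J$, where $J$ is the largest index with $n_J\neq0$. Then
\[
v^eF=(q+1)^\epsilon\sum_{j=0}^{J}n_j\,q^{J-j}(q-1)^{2j},
\]
which proves (a). For $v=\exp\hbar$, we have $v+v^{-1}=2\cosh\hbar$ and $z=2\cosh2\hbar-2$. These are even series with non-negative coefficients, which proves (b).
\end{proof}

\begin{example}
Take $n=2$, $(d_1,d_2)=(2,3)$ and $\omega(e_1,e_2)=6$. By \eqref{eq:bracket}, the logarithm of the outgoing wall with exponent $e_1+e_2$ begins with
\[
\frac{\{6\}\{1\}}{\{2\}\{3\}}\,\xi^{e_1+e_2}=(1+z)\,\xi^{e_1+e_2}.
\]
The polynomial $1+z=q-1+q^{-1}$ is the coefficient found in \cite{LLRZ}, and explained through theta functions in \cite{CFM}. So $z$ cannot be omitted from the definition of $\cP$ in Theorem \ref{thm:theta}. In the form of Corollary \ref{cor:tori}(a), this coefficient becomes $1+(q-1)+(q-1)^2$.
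\end{example}

\end{document}
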